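\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ba}{\mathcal{N}}
\newcommand{\Inf}{[\mathbb{N}]^{\mathbb{N}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\BC}{\mathbf{BC}}
\newcommand{\CA}{\mathbf{\Pi}^1_1}
\newcommand{\PCA}{\mathbf{\Sigma}^1_2}

\title{On the Complexity of Coloring Regular Borel Forests:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

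\begin{document}
\maketitle

\begin{abstract}
Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky proved that for $\Delta>2$ Borel $\Delta$-colorability of $\Delta$-regular acyclic Borel graphs is $\PCA$-complete. We give a short proof from Borel determinacy and textbook facts. The known argument relies on the Ramsey property of sets defined by Borel games, and on a hardness theorem of Todor\v{c}evi\'c and Vidny\'anszky that is proved with effective descriptive set theory. We avoid the first by adding ultrafilter moves to Marks' game, and the second by a fixed point argument about well-founded trees.
\end{abstract}

\section{Introduction}

A recurring question of \emph{descriptive combinatorics} is which theorems about finite graphs remain true for infinite graphs when the solutions are required to be definable. This paper concerns Brooks' theorem: for $\Delta>2$, a graph with degrees at most $\Delta$ is $\Delta$-colorable unless it contains a clique on $\Delta+1$ vertices.

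We begin with the terminology. A \emph{Borel graph} on a standard Borel space $X$ is a symmetric, irreflexive Borel subset of $X^2$. It is \emph{$\Delta$-regular} if each point of $X$ has exactly $\Delta$ neighbors. A \emph{homomorphism} of graphs is a map of vertices that sends edges to edges, and an \emph{$n$-coloring} is a homomorphism to the complete graph on $n=\{0,\dots,n-1\}$. The least $n$ for which $G$ has a Borel $n$-coloring is denoted by $\chi_B(G)$.

Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} showed that $\chi_B(G)\le\Delta+1$ if the degrees of $G$ are at most $\Delta$. Marks \cite{Marks} used Borel determinacy to find acyclic graphs that attain this bound, so cliques are not the only obstructions in the Borel setting. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} proved, using graphs of unbounded degree, that Borel $3$-colorability is $\PCA$-complete. Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky \cite{Hom} joined the two methods by means of their \emph{homomorphism graphs}.

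\subsection*{Results}

We give a new proof of the main theorem of \cite{Hom} and of its corollary. Codes for Borel sets are recalled in Section~\ref{s:prel}.

\begin{theorem}[{\cite[Theorem 1.2]{Hom}}]\label{t:main}
Let $\Delta>2$ and let $X$ be an uncountable Polish space. The set $\Col_\Delta(X)$ of codes of $\Delta$-regular acyclic Borel graphs $G$ on $X$ with $\chi_B(G)\le\Delta$ is $\PCA$-complete.
\end{theorem}

\begin{corollary}[\cite{Hom}]\label{c:basis}
Let $\Delta>2$. No countable family of Borel graphs has the following property: a Borel graph $G$ with degrees at most $\Delta$ satisfies $\chi_B(G)>\Delta$ exactly when some member of the family has a Borel homomorphism to $G$.
\end{corollary}

We keep the outline of \cite{Hom}. One takes a fixed homomorphism graph $\G$, shows that $\chi_B(\G)>\Delta$ while its non-dominating subgraphs are Borel $3$-colorable, and forms disjoint unions of such subgraphs. The two difficult steps are done differently.

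\paragraph{a) The chromatic number of $\G$.}
In \cite{Hom}, Marks' games are played separately for every $x\in\Inf$, and one must show that the set of $x$ for which a given player wins has the Ramsey property. This is deduced there from the theory of universally Baire sets. Kastner and Lyons \cite{KL} gave a more elementary proof, through the Ellentuck topology and an auxiliary game, going back to Solovay, in which the players also construct $x$.

We borrow the idea of constructing $x$ during the play, but use it in Marks' game itself: one player names sets in an ultrafilter and the other picks the elements of $x$ from them. Such moves are a familiar device of Ramsey theory (cf.~\cite{Blass}). There are now just $\Delta$ games, their strategies can be played against each other directly, and no regularity property has to be proved.

\paragraph{b) The reduction.}
Hardness is obtained in \cite{Hom} from \cite[Theorem 1.6]{TV}, whose proof uses theorems of Spector and Gandy on hyperarithmetic reals, as well as the constructible hierarchy. The more convenient criterion of Frisch, Shinko and Vidny\'anszky \cite{FSV} is derived from the same theorem.

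We construct the reduction directly. For each potential code $z$ of a coloring, the recursion theorem gives a tree that is well-founded if and only if $z$ colors the subgraph of $\G$ determined by that very tree. The rest is a comparison of ranks of trees. The underlying ideas, to diagonalize against codes and to get a Borel selection from a countable ordinal bound, are present in \cite{TV}; see also Adams and Kechris \cite{AK}. A related classical diagonalization, which produces a single example, is due to He \cite[Proposition 2.1]{He}.

\paragraph{Roadmap.}
Section~\ref{s:prel} lists the standard facts that we use. Section~\ref{s:hom} defines $\G$ and colors its small subgraphs. Steps a) and b) are carried out in Sections~\ref{s:marks} and~\ref{s:appl}, and Section~\ref{s:rem} contains two remarks.

\section{Preliminaries}\label{s:prel}

Our reference for classical descriptive set theory is \cite{Kechris}. Fix $\Delta>2$ and write $\Ba=\N^\N$. The space $\Inf\subseteq 2^\N$ of infinite subsets of $\N$ is homeomorphic to $\Ba$. The elements of $x\in\Inf$ are listed as $x(0)<x(1)<\cdots$. A set is \emph{$\PCA$-complete} if it is $\PCA$ and every $\PCA$ subset of $\Ba$ is its preimage under a continuous map.

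We use Martin's Borel determinacy theorem in its general form \cite[20.5]{Kechris}: a game with moves from an arbitrary discrete set, a nonempty pruned tree of legal positions and a Borel payoff set is determined. We also use \cite[Lemma 7.3]{KM}: given a countable Borel equivalence relation, every Borel family of nonempty finite sets, each contained in one class, has a maximal pairwise disjoint subfamily that is Borel.

\paragraph{Trees.}
Let $\Tr\subseteq 2^{\N^{<\N}}$ be the Polish space of nonempty trees on $\N$. Every $\CA$ subset of $\Ba^k$ is the preimage of the set of well-founded trees under a continuous map \cite[32.B]{Kechris}.

For $s\in S\in\Tr$ let $\rho_S(s)$ be the usual rank of $s$. It is $\infty$ if $s$ lies on an infinite branch, and a countable ordinal otherwise. The rank of $S$ is $\rho_S(\emptyset)$. For countable $\xi$ we have
\begin{equation}\label{e:rank}
\rho_S(s)\ge\xi\iff\text{for each $\eta<\xi$, some child $s'\in S$ of $s$ has }\rho_S(s')\ge\eta .
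\end{equation}
A \emph{tree map} $\varphi:T\to S$ sends the root to the root, and children of $t$ to children of $\varphi(t)$. Induction on $\xi$ in \eqref{e:rank} shows that tree maps do not decrease ranks, and that the sets $\{S:s\in S,\ \rho_S(s)\ge\xi\}$ are Borel.

\paragraph{Codes.}
The standard coding of the Borel subsets of a standard Borel space $Y$ \cite[3H]{Mos} consists of a $\CA$ set $\BC(Y)\subseteq\Ba$, an analytic set $\mathbf A\subseteq\Ba\times Y$ and a $\CA$ set $\mathbf C\subseteq\Ba\times Y$ with the following properties.
\begin{itemize}
\item[(C1)] If $e\in\BC(Y)$, then $\mathbf A_e=\mathbf C_e$. This is the set coded by $e$.
\item[(C2)] For every Borel $B\subseteq\Ba\times Y$ there is a continuous $r:\Ba\to\BC(Y)$ such that $r(a)$ codes $B_a$ for all $a$.\footnote{If one only assumes that $r$ is Borel, as in \cite{Hom}, our proof gives Borel reductions. As is done there, one then quotes Sabok's theorem \cite{Sabok} that Borel and continuous reductions define the same $\PCA$-complete sets.}
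\end{itemize}
To code Borel maps $f:Y\to Z$, regard $Z$ as a Borel subset of $2^\N$ and use codes of the set $\{(y,n):f(y)(n)=1\}$. We write $f_z$ for the map coded by $z$.

\begin{lemma}\label{l:codes}
Let $P,Y,Z$ be standard Borel spaces, let $E\subseteq P\times Y^2$ be analytic and let $E'\subseteq P\times Z^2$ be Borel. The set of $(p,z)$ such that $z$ codes a map $Y\to Z$ sending pairs in $E_p$ to pairs in $E'_p$ is $\CA$.
\end{lemma}
\begin{proof}
For $z\in\BC(Y\times\N)$, the statement $f_z(y)=v$ is equivalent to an analytic condition: for each $n$, either $v(n)=1$ and $(y,n)\in\mathbf A_z$, or $v(n)=0$ and $(y,n)\notin\mathbf C_z$. Hence it is an analytic condition that $f_z$ takes a value outside $Z$, or sends a pair in $E_p$ outside $E'_p$.
\end{proof}

The upper bound in Theorem~\ref{t:main} is routine, and we include it for completeness.

\begin{lemma}\label{l:upper}
$\Col_\Delta(X)$ is $\PCA$.
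\end{lemma}
\begin{proof}
After a Borel isomorphism we may assume that $X=2^\N$. The set $D$ of codes of acyclic graphs with degrees at most $\Delta$ is defined by universal conditions, so it is $\CA$ by (C1). Having a Borel $\Delta$-coloring is $\PCA$ by Lemma~\ref{l:codes}. It remains to express regularity.

For $(e,v)\in D\times X$ let $N_{e,v}\subseteq X^\Delta\cong2^\N$ be the set of lexicographically increasing $\Delta$-tuples of neighbors of $v$. It has at most one element. Thus, for each $n$, the two $\CA$ sets $\{(e,v)\in D\times X:\forall y\in N_{e,v}\ y(n)=j\}$, $j\in 2$, cover $D\times X$. By the reduction property \cite[35.1]{Kechris} they have $\CA$ subsets $P_{n,0},P_{n,1}$ that partition $D\times X$. The only possible element of $N_{e,v}$ is the unique $y$ with $(e,v)\in P_{n,y(n)}$ for all $n$. So $e\in D$ codes a $\Delta$-regular graph if and only if
\[\forall v\ \forall y\ \big(y\in N_{e,v}\ \text{ or }\ \exists n\ (e,v)\in P_{n,1-y(n)}\big),\]
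which is a $\CA$ condition.
\end{proof}

\section{The homomorphism graph}\label{s:hom}

The \emph{shift graph} on $\Inf$ joins each $x$ to $x^+=x\setminus\{x(0)\}$. Let
\[\Gamma=\langle\alpha_0,\dots,\alpha_{\Delta-1}\mid\alpha_0^2=\dots=\alpha_{\Delta-1}^2=1\rangle .\]
We treat the elements of $\Gamma$ as reduced words. The edges $\{w,w\alpha_i\}$ make $\Gamma$ into a $\Delta$-regular tree $T_\Delta$.

\begin{definition}[\cite{Hom}]
Let $\Hom\subseteq(\Inf)^\Gamma$ be the space of homomorphisms from $T_\Delta$ to the shift graph, with the action $(\gamma\cdot h)(w)=h(\gamma^{-1}w)$. Let $V\subseteq\Hom$ be the Borel set of points with trivial stabilizer. The graph $\G$ on $V$ joins $h$ to $\alpha_i\cdot h$ for each $i\in\Delta$.
\end{definition}

As $\Gamma$ acts freely on $V$, the Borel graph $\G$ is $\Delta$-regular and acyclic. For every $h\in\Hom$, the set $(\alpha_i\cdot h)(1)=h(\alpha_i)$ is adjacent to $h(1)$. So no $\alpha_i$ fixes a point of $\Hom$, and $h\mapsto h(1)$ is a homomorphism from $\G$ to the shift graph.

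The \emph{intervals} of $x\in\Inf$ are the sets $I_n(x)=[x(n),x(n+1))$. For $F\subseteq\Inf$ put
\[V[F]=\{h\in V:\text{each $b\in F$ is disjoint from infinitely many intervals of }h(1)\},\]
and let $\G[F]$ be the restriction of $\G$ to $V[F]$. Since $I_n(x^+)=I_{n+1}(x)$, the set $V[F]$ is $\Gamma$-invariant. Note that $\G[\emptyset]=\G$.

The next proposition is a variant of the facts on non-dominating sets in \cite{DT} and \cite[Lemmas 4.5 and 4.6]{TV}.

\begin{proposition}\label{p:small}
\leavevmode
\begin{enumerate}
\item There is a Borel map $d:\Inf\times V\to3$ such that $d(b,\cdot)$ is a coloring of $\G[F]$ whenever $b\in F$.
\item If $P$ is Polish and $F\subseteq P\times\Inf$ is closed, then $\{(p,h):h\in V[F_p]\}$ is Borel.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $b$ misses infinitely many intervals of $x$. It also meets infinitely many, so there is a least $k=k(b,x)$ such that $b$ misses $I_k(x)$ and meets $I_{k+1}(x)$. Give $x$ the color $2$ if $k=0$, and the color $k\bmod 2$ otherwise. If $k(b,x)>0$, then $k(b,x^+)=k(b,x)-1$, and if $k(b,x)=0$, then $k(b,x^+)>0$. In both cases $x$ and $x^+$ get different colors. Let $d(b,h)$ be the color of $h(1)$, or $0$ if this is undefined.

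(2) It suffices to show that for each $m$ the set
\[\{(p,x):\text{some $b\in F_p$ meets $I_n(x)$ for all }n\ge m\}\]
is closed. Let $(p_j,x_j)\to(p,x)$, with witnesses $b_j$. Passing to a subsequence, we may assume that $b_j\to b$ in $2^\N$. For fixed $n\ge m$ and large $j$ we have $b\cap I_n(x)=b_j\cap I_n(x_j)\neq\emptyset$. In particular $b$ is infinite, and so $b\in F_p$ because $F$ is closed.
\end{proof}

\section{Marks' technique with an ultrafilter}\label{s:marks}

In this section we prove the following result of \cite{Hom}.

\begin{theorem}\label{t:large}
$\chi_B(\G)>\Delta$.
\end{theorem}

As in \cite{Hom}, a map $c$ from a subset of $\Hom$ to $\Delta$ is called an \emph{anti-game labeling} if $c(h)=c(\alpha_i\cdot h)=i$ never holds. Any $\Delta$-coloring of $\G$ is one. The outcome of our games may lie outside $V$, and we deal with such points by an argument of Marks \cite{Marks}.

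\begin{lemma}\label{l:cyclic}
$\Hom\setminus V$ has a Borel anti-game labeling.
\end{lemma}
\begin{proof}
Call a nonempty finite subset $K$ of a non-free orbit a \emph{core} if it has an anti-game labeling $c$ with $\alpha_{c(h)}\cdot h\in K$ for all $h\in K$. Each non-free orbit contains a core. Indeed, take a shortest nonempty reduced word $\alpha_{i_{k-1}}\cdots\alpha_{i_0}$ that fixes some point $h_0$ of the orbit, and put $h_{j+1}=\alpha_{i_j}\cdot h_j$. Then $k\ge2$, and by minimality $h_0,\dots,h_{k-1}$ are distinct and $i_{k-1}\ne i_0$. So $c(h_j)=i_j$ works.

Take a Borel maximal family of disjoint cores. Its union $M$ meets every non-free orbit. On each core of the family use the lexicographically least labeling as above, with respect to a fixed Borel linear order of $\Hom$. For $h\notin M$ let $c(h)$ be the least $i$ such that $\alpha_i\cdot h$ is closer to $M$ than $h$ is, distance being measured by word length. Suppose that $c(h)=c(\alpha_i\cdot h)=i$. If one of these two points is in a chosen core, then so is the other, which is impossible. Otherwise each is closer to $M$ than the other, which is also impossible.
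\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Suppose that $\G$ has a Borel $\Delta$-coloring. By Lemma~\ref{l:cyclic} it extends to a Borel anti-game labeling $c:\Hom\to\Delta$.

We describe a homomorphism by its value at the root and a number at every other vertex (a similar coding is used in \cite{Wei}). For $y\in\Inf$ and $m\in\N$ define a neighbor of $y$ in the shift graph by
\[y*m=\begin{cases}\{m\}\cup y&\text{if }m<y(0),\\ y^+&\text{otherwise.}\end{cases}\]
Given $x\in\Inf$ and $\ell:\Gamma\setminus\{1\}\to\N$, define $h=h_{x,\ell}\in\Hom$ by $h(1)=x$ and $h(w\alpha_j)=h(w)*\ell(w\alpha_j)$ for reduced words $w\alpha_j$. The map $(x,\ell)\mapsto h_{x,\ell}$ is continuous.

Fix a nonprincipal ultrafilter $\U$ on $\N$. For $i\in\Delta$, round $n=0,1,\dots$ of the game $\mathbb G_i$ is played as follows.
\begin{itemize}
\item Bob plays a set $U_n\in\U$.
\item Alice plays $x(n)\in U_n$, with $x(n)>x(n-1)$ if $n>0$. She also plays $\ell(w)$ for the words $w$ of length $n+1$ that begin with $\alpha_i$.
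\item Bob plays $\ell(w)$ for the other words of length $n+1$.
\end{itemize}
Bob wins if and only if $c(h_{x,\ell})=i$. The pair $(x,\ell)$ depends continuously on the run, so $\mathbb G_i$ is a Borel game and hence determined. The next two claims therefore give a contradiction.

\begin{claim}
For some $i$, Alice has no winning strategy in $\mathbb G_i$.
\end{claim}
\begin{proof}
Suppose that $\sigma_i$ is winning for her in $\mathbb G_i$, for each $i$. We play as Bob against all the $\sigma_i$ at once, keeping $x$ and $\ell$ the same in the $\Delta$ runs.

At the start of round $n$, let $M_i$ be the set of numbers that $\sigma_i$ would play as $x(n)$ in reply to some member of $\U$. Then $M_i$ meets every member of $\U$, so $M_i\in\U$. Pick $m\in\bigcap_iM_i$, and in each run play a set to which the reply is $x(n)=m$. Together, the $\Delta$ replies define $\ell$ exactly once on each word of length $n+1$. Finish the round in each run by copying the values from the other runs.

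In the end $c(h_{x,\ell})\ne i$ for every $i\in\Delta$, which is absurd.
\end{proof}

\begin{claim}
For every $i$, Bob has no winning strategy in $\mathbb G_i$.
\end{claim}
\begin{proof}
Suppose that $\tau$ is one. Let $W$ be the set of nonempty reduced words that do not begin with $\alpha_i$. We play as Alice in two runs against $\tau$, so that the outcomes $(x,\ell)$ and $(x',\ell')$ satisfy, for all $w\in W$,
\begin{equation}\label{e:copy}
x'=x^+,\qquad\ell(\alpha_i)=\ell'(\alpha_i)=x(0),\qquad\ell(\alpha_iw)=\ell'(w),\qquad\ell'(\alpha_iw)=\ell(w).
\end{equation}
The first run stays one round ahead. In its round $0$, play any $x(0)\in U_0$ and $\ell(\alpha_i)=x(0)$.

Now suppose that $\tau$ has opened round $n+1$ of the first run with $U_{n+1}$, and round $n$ of the second with $U'_n$. Pick $m\in U_{n+1}\cap U'_n$ with $m>x(n)$. In the second run play $x'(n)=m$ and the values of $\ell'$ required by \eqref{e:copy}. These are known, since they depend only on $x(0)$ and on $\ell$ at words of length $n$. Then $\tau$ plays $\ell'(w)$ for the words $w\in W$ of length $n+1$. These are the values needed in round $n+1$ of the first run, where we play them together with $x(n+1)=m$.

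Let $h=h_{x,\ell}$ and $h'=h_{x',\ell'}$. We have $h(\alpha_i)=x*x(0)=h'(1)$ and $h'(\alpha_i)=x^+*x(0)=h(1)$. By \eqref{e:copy} and induction on length, $h(\alpha_iw)=h'(w)$ and $h'(\alpha_iw)=h(w)$ for all $w\in W$. Thus $h'=\alpha_i\cdot h$. Since $\tau$ wins both runs, $c(h)=c(h')=i$, so $c$ is not an anti-game labeling.
\end{proof}
This completes the proof of the theorem.
\end{proof}

\section{Application to the coloring problem}\label{s:appl}

Fix a $\PCA$ set $L\subseteq\Ba$, and a continuous map $(a,u)\mapsto T_{a,u}$ from $\Ba^2$ to $\Tr$ such that
\[a\in L\iff T_{a,u}\text{ is well-founded for some }u.\]
Let $\Omega$ be the space of pairs $(u,\varphi)$ with $u\in\Ba$ and $\varphi:\N^{<\N}\to\N^{<\N}$. For $a\in\Ba$ and $S\in\Tr$ put
\[F_{a,S}=\{(u,\varphi)\in\Omega:\varphi\text{ restricts to a tree map }T_{a,u}\to S\}.\]
This condition is closed in $(a,S,u,\varphi)$. The space $\Omega$ is homeomorphic to $\Ba$, so we may identify it with $\Inf$. By Proposition~\ref{p:small}(2), the graphs $\G[F_{a,S}]$ are then Borel uniformly in $(a,S)$.

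\begin{lemma}\label{l:select}
If $a\in L$, there is a Borel map $\beta:\Tr\to\Omega$ such that $\beta(S)\in F_{a,S}$ whenever $F_{a,S}\ne\emptyset$.
\end{lemma}
\begin{proof}
Choose $u$ so that $T=T_{a,u}$ has the least possible rank. As $a\in L$, the tree $T$ is well-founded. Define $\varphi_S$ by recursion on length. Put $\varphi_S(t)=\emptyset$ if $t=\emptyset$ or $t\notin T$. If $t'\in T$ is a child of $t$, let $\varphi_S(t')$ be the first child $s\in S$ of $\varphi_S(t)$ with $\rho_S(s)\ge\rho_T(t')$, or $\emptyset$ if there is none. The ordinals $\rho_T(t')$ are countable and do not depend on $S$, so $\beta(S)=(u,\varphi_S)$ is Borel.

If $F_{a,S}\ne\emptyset$, then some $T_{a,u'}$ has a tree map to $S$, and so $\rho_S(\emptyset)\ge\rho_T(\emptyset)$ by the choice of $u$. Inductively $\rho_S(\varphi_S(t))\ge\rho_T(t)>\rho_T(t')$, so by \eqref{e:rank} the required child always exists. Hence $\beta(S)\in F_{a,S}$.
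\end{proof}

The second lemma is a form of Kleene's recursion theorem, with the usual proof.

\begin{lemma}\label{l:fix}
For every $\CA$ set $Q\subseteq\Ba^2\times\Tr$ there is a continuous map $p\mapsto S_p$ from $\Ba^2$ to $\Tr$ such that $S_p$ is well-founded if and only if $(p,S_p)\in Q$.
\end{lemma}
\begin{proof}
Representing a universal $\CA$ set by trees, we get a continuous $R:\Ba\times\Ba\times\Ba^2\to\Tr$ such that every $\CA$ subset of $\Ba\times\Ba^2$ equals $\{(y,p):R(e,y,p)\text{ is well-founded}\}$ for some $e$. Take such an $e$ for the set $\{(y,p):(p,R(y,y,p))\in Q\}$, and put $S_p=R(e,e,p)$.
\end{proof}

Say that $z\in\Ba$ \emph{colors} $\G[F]$ if $z$ codes a Borel map $f_z:\Ba\times V\to\Delta$ and $f_z(z,\cdot)$ restricts to a coloring of $\G[F]$. The set of $(a,z,S)$ such that $z$ colors $\G[F_{a,S}]$ is $\CA$, by Lemma~\ref{l:codes} applied to the copies of $\G[F_{a,S}]$ in $\{z\}\times V$. So Lemma~\ref{l:fix} gives a continuous map $(a,z)\mapsto S_{a,z}$ such that, writing $F(a,z)=F_{a,S_{a,z}}$,
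\begin{equation}\label{e:fix}
S_{a,z}\text{ is well-founded}\iff z\text{ colors }\G[F(a,z)].
\end{equation}
Let $\HH_a$ be the disjoint union of the graphs $\G[F(a,z)]$ over all $z\in\Ba$. Its vertices are the pairs $(z,h)$ with $h\in V[F(a,z)]$, and it is Borel uniformly in $a$.

\begin{proposition}\label{p:reduction}
If $a\in L$, then $\chi_B(\HH_a)\le3$. If $\chi_B(\HH_a)\le\Delta$, then $a\in L$.
\end{proposition}
\begin{proof}
First we show that $F(a,z)\neq\emptyset$ for all $a$ and $z$. If $S_{a,z}$ has an infinite branch, then every tree has a tree map into that branch. If $S_{a,z}$ is well-founded, then $\G[F(a,z)]$ has a Borel $\Delta$-coloring by \eqref{e:fix}, whereas $\G[\emptyset]=\G$ has none by Theorem~\ref{t:large}.

Let $a\in L$ and take $\beta$ from Lemma~\ref{l:select}. Then $\beta(S_{a,z})\in F(a,z)$ for every $z$. By Proposition~\ref{p:small}(1), the map $(z,h)\mapsto d(\beta(S_{a,z}),h)$ is a Borel $3$-coloring of $\HH_a$.

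Conversely, suppose that $\HH_a$ has a Borel $\Delta$-coloring. Extend it by $0$ to $\Ba\times V$, and let $z$ be a code of the resulting map. Then $z$ colors $\G[F(a,z)]$, so $S_{a,z}$ is well-founded by \eqref{e:fix}. Since $F(a,z)\neq\emptyset$, some $T_{a,u}$ has a tree map to $S_{a,z}$. This $T_{a,u}$ is well-founded too, so $a\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:upper} it suffices to reduce $L$ to $\Col_\Delta(X)$. The graphs $\HH_a$ are $\Delta$-regular and acyclic, since the sets $V[F]$ are invariant. We only have to give them a common vertex set. Define $\HH'_a$ on $\Ba\times V\times\Gamma$ by joining $(z,h,w)$, for each $i\in\Delta$, to
\[(z,\alpha_i\cdot h,w)\ \text{ if }h\in V[F(a,z)],\qquad (z,h,w\alpha_i)\ \text{ otherwise.}\]
This graph consists of countably many copies of $\HH_a$, together with copies of $T_\Delta$ on which the parity of the length of $w$ is a Borel $2$-coloring. So it is $\Delta$-regular and acyclic. As $\Delta\ge3$, Proposition~\ref{p:reduction} gives
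\[a\in L\iff\chi_B(\HH'_a)\le\Delta.\]
The set $V$ is nonempty by Theorem~\ref{t:large}, so there is a Borel isomorphism of $\Ba\times V\times\Gamma$ with $X$. It turns the graphs $\HH'_a$ into the sections of a Borel subset of $\Ba\times X^2$, and (C2) provides the continuous reduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:basis}]
Take $L\in\PCA\setminus\mathbf\Pi^1_2$. If such a family existed, then $a\notin L$ would hold exactly when some $z$ codes a homomorphism from one of its countably many members to $\HH'_a$. By Lemma~\ref{l:codes} the complement of $L$ would be $\PCA$, a contradiction.
\end{proof}

\section{Remarks}\label{s:rem}

The proof of Proposition~\ref{p:reduction} uses nothing about $\G$ beyond Proposition~\ref{p:small} and Theorem~\ref{t:large}. Both hold for the shift graph itself: the first by the same proof, with $x$ in place of $h(1)$, and the second by the Galvin--Prikry theorem \cite[19.11]{Kechris}. So the argument also gives a short proof, without determinacy, of the $\PCA$-hardness of Borel $3$-colorability from \cite{TV}.

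The game in Section~\ref{s:marks} is specific to the shift graph, because it produces an edge of the target by delaying one run by a round. We do not reprove the transfer theorem for arbitrary locally countable targets \cite[Theorem 1.1]{Hom}, which Theorem~\ref{t:main} no longer needs, or the results of that paper on hyperfinite graphs.

\end{document}
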